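\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dff}[thm]{Definition}
\newtheorem{xmp}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\bs}{\backslash}
\newcommand{\ptens}{{\textstyle\bigotimes}}

\title{On profinite tensor powers in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D.~Treumann and C.-M.~M.~Wong defined the tensor product of profinitely many copies of a finite-dimensional $\FF_2$-vector space. They asked whether this can be done over $\ZZ/2^n$, $\ZZ_2$, $\QQ_2$ and perfectoid rings, and for chain complexes. We answer these questions. The tensor powers taking $R$-modules to $S$-modules are classified by locally constant families of ring homomorphisms from $R$ to the tilt of $S$. For a finitely generated group of symmetries, there is exactly one over $\ZZ/2^n$ and over $\ZZ_2$. There is none on $\QQ_2$- or $\CC_2$-vector spaces, but there is one from $\CC_2^\flat$-vector spaces to $\CC_2$-vector spaces. The tensor power of a complex in characteristic $2$ has a natural differential, whose reduced homology is the tensor power of the homology.
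\end{abstract}

\section{Introduction}

This article determines the rings over which one can form the profinite tensor powers of Treumann and Wong \cite{TW}. Let $X$ be a profinite set on which a pro-$p$ group $G$ acts with finitely many orbits, all infinite, and let $V$ be a free module with a finite basis $B$. Each locally constant function $f\colon X\to B$ gives a pure tensor $\bigotimes_x f(x)$, which is called {\it magnetized}. A formal combination $\phi$ of these is called {\it conditionally convergent} if an open subgroup of $G$ fixes it. A matrix $A$ ought to act on such tensors by
\begin{equation}\label{eq:formal}
(A\phi)(g)=\sum_f\Big(\prod_{x\in X}A_{g(x),f(x)}\Big)\phi(f),
\end{equation}
where both the sum and the product are infinite. Over $\FF_2$ the product has an evident meaning, and for $p=2$ the group pairs off all but finitely many terms of the sum. Treumann and Wong use the resulting functor to organize the sutured Floer homology of the $2$-power cyclic covers of the figure-eight knot exterior.

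In \cite[\S\S1.8.1--1.8.4]{TW} they ask how far the construction extends. They propose a value for the infinite product over $\ZZ/2^n$ and ask whether it leads to a tensor power, there and then over $\ZZ_2$ and $\QQ_2$. They sketch a version for perfect rings of characteristic $2$. They ask whether the two ideas combine to treat $\CC_2$ or other perfectoid rings. Finally, they ask whether any homological algebra can be done with these tensor powers.

The closest earlier constructions come from the theory of Witt vectors. A.~Dress and C.~Siebeneicher \cite{DS} built Witt vectors for any profinite group by sorting functions on the group into orbits, and we organize sums in the same way. D.~Kaledin \cite{Kal} lifted the cyclic tensor powers of a vector space over a perfect field $k$ to a functor with values in $W(k)$-modules. E.~Dotto, A.~Krause, T.~Nikolaus and I.~Patchkoria \cite{DKNP} extended this to arbitrary rings, and T.~Read \cite{Read} treated arbitrary profinite groups. When $G=X=\ZZ_p$, the $G$-invariant part of our functor over $W(k)$ has the same shape as Kaledin's, and we claim no novelty for that part. Our proofs do not rely on these papers.

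We let the entries of $A$ lie in a ring $R$ and the coefficients of $\phi$ in a possibly different ring $S$. The ring $S$ may be any $p$-adically complete ring or any uniform Banach ring with $|p|<1$. A {\it product rule} is a way of assigning values in $S$ to the products in (\ref{eq:formal}) which makes that formula a functor. Write $S^\flat$ for the tilt of $S$.

\medskip
\noindent{\bf Theorem} (Cf.\ Theorem~\ref{thm:class})
{\it Suppose that $G$ is topologically finitely generated or that $p=0$ in $S$. The product rules from $R$ to $S$ correspond bijectively to the ring homomorphisms from $R$ to the ring of locally constant functions $X\to S^\flat$.}
\medskip

The reason is that the distributive law for an infinite product, summed over finer and finer partitions of $X$, is Fontaine's formula for addition in $S^\flat$. The questions about rings now have the following answers.

\medskip
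\noindent{\bf Theorem} (Cf.\ Theorem~\ref{thm:answers})
{\it Let $G$ be topologically finitely generated. There is exactly one product rule over $\ZZ/p^n$ and exactly one over $\ZZ_p$; for $p=2$ it is the rule proposed by Treumann and Wong. For each perfectoid ring $S$ there is a tensor power taking finite projective $S^\flat$-modules to $S$-modules. There is no product rule on a ring in which $p$ is invertible.}
\medskip

Some condition on $G$ is needed once $p\neq0$ in $S$. Theorem~\ref{thm:conv} gives the exact condition for countably based groups.

For complexes, Treumann and Wong point out two obstacles. Pure tensors appear to have infinite degree, and the terms of the Leibniz rule are not magnetized. We remove the first by measuring degrees with Haar measure. We remove the second by applying the tensor power to the involution $1+\partial$.

\medskip
\noindent{\bf Theorem} (Cf.\ Theorems~\ref{thm:kunneth} and~\ref{thm:graded})
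{\it Let $p=2$ and let $V$ be a finite-dimensional complex over a perfect field of characteristic $2$. Its tensor power has a natural $\ZZ[1/2]$-grading and a natural differential. The cycles modulo the closure of the boundaries are naturally isomorphic to the tensor power of $H(V)$.}
\medskip

This differential is not homogeneous. Its homogeneous components recover the Leibniz differentials on the finite tensor powers. We do not address the last question of \cite{TW}, which asks for a Heegaard Floer theory of pro-$3$-manifolds.

Section~\ref{sec:prelim} fixes notation and recalls tilts. Section~\ref{sec:sums} treats the infinite sums, and Section~\ref{sec:class} classifies the infinite products. Section~\ref{sec:rings} applies the classification to particular rings, and Section~\ref{sec:hom} concerns complexes. Throughout, $p$ is a prime and rings are commutative with identity.

\section{Preliminaries}\label{sec:prelim}

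Fix a pro-$p$ group $G$ acting continuously on a nonempty profinite set $X$ with finitely many orbits. A finite orbit would only contribute ordinary tensor factors, so we assume that every orbit is infinite. The letter $U$ always denotes an open subgroup of $G$, and $N$ an open normal subgroup. Each $U$ has finitely many orbits on $X$, and they are clopen.

For a set $B$, let $B^X$ be the set of locally constant functions $X\to B$. The group $G$ acts on it with open stabilizers, and $U_f$ denotes the stabilizer of $f$ in $U$. The fixed points of $U$ form the set $B^{U\bs X}$. When $B$ is finite, the sets $B^{N\bs X}$ are finite and $G$-stable, and their union is $B^X$.

Let $\mu$ be the $G$-invariant measure on $X$ giving mass $1$ to each $G$-orbit. Then $\mu(Nx)$ is a power of $1/p$. It tends to $0$ as $N$ shrinks, because $Gx$ is infinite. If $N'\subset N$, then $Nx$ is the disjoint union of $\mu(Nx)/\mu(N'x)$ translates of $N'x$ by elements of $N$. Every clopen set has measure in $\ZZ[1/p]$.

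\begin{dff}
A {\it coefficient ring} is a ring $S$, complete for a submultiplicative nonarchimedean norm with $|1|=1$ and $|p|<1$, such that either $|s|\le1$ for all $s$, or $|s^m|=|s|^m$ for all $s$ and all $m\geq 1$.
\end{dff}

\begin{xmp}
Every nonzero $p$-adically complete ring is a coefficient ring for its $p$-adic norm. This includes $\ZZ/p^n$, $\ZZ_p$, integral perfectoid rings, and nonzero $\FF_p$-algebras. The second alternative covers $\QQ_p$, $\CC_p$, and nonzero perfectoid Tate rings with a spectral norm.
\end{xmp}

From now on $S$ is a coefficient ring.

\subsection{Tilts}

Let $S^\flat$ be the multiplicative monoid of sequences $a=(a_n)_{n\ge0}$ in $S$ with $a_{n+1}^p=a_n$. Put $\|a\|=\max(1,|a_0|)$. For $q\ge0$ in $\ZZ[1/p]$, put
$$a^{[q]}=a_n^{qp^n}\in S\qquad(n\gg0).$$
Then $a^{[p^{-n}]}=a_n$ and $|a^{[q]}|\le\|a\|^q$. The symbol $a^{[q]}$ is multiplicative in $a$, and $a^{[q+q']}=a^{[q]}a^{[q']}$.

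The next lemma is essentially due to Fontaine; see \cite{Fon} and \cite[Lemma 3.4]{Sch}. We include the proof because we need the estimates.

\begin{lem}\label{lem:tilt}
\begin{enumerate}
\item[$(a)$] If $a,b\in S^\flat$ and $\liminf_n|a_n-b_n|<1$, then $a=b$.
\item[$(b)$] Let $a(1),\dots,a(j)\in S^\flat$. Put $s_n=\sum_ia(i)_n$ and $r=\max_i\|a(i)\|$. The limits $c_n=\lim_m s_{n+m}^{p^m}$ exist and define $c\in S^\flat$, and
$|c_n-s_n|\le|p|\,r^{1/p^n}$.
\item[$(c)$] The monoid $S^\flat$ is a nonzero perfect ring of characteristic $p$ in which $c=\sum_ia(i)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $|s|,|t|\le\rho$ and $|s-t|\le\epsilon\rho$ with $\epsilon<1$. The binomial theorem gives $|s^p-t^p|\le\max(|p|\epsilon,\epsilon^p)\rho^p$. Put $\kappa=\max(|p|,\epsilon^{p-1})<1$. By induction,
\begin{equation}\label{eq:contract}
|s^{p^m}-t^{p^m}|\le\kappa^m\epsilon\rho^{p^m}.
\end{equation}

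(a) Let $r=\max(\|a\|,\|b\|)$ and fix $n$. There is an $\epsilon<1$ with $|a_{n+m}-b_{n+m}|\le\epsilon$ for infinitely many $m$. For these $m$, apply (\ref{eq:contract}) with $\rho=r^{1/p^{n+m}}$ to get $|a_n-b_n|\le\kappa^mr^{1/p^n}$. Hence $a_n=b_n$.

(b) We have $|s_n|\le r^{1/p^n}$, and the multinomial theorem gives $|s_{n+1}^p-s_n|\le|p|r^{1/p^n}$. By (\ref{eq:contract}),
$$|s_{n+m+1}^{p^{m+1}}-s_{n+m}^{p^m}|\le|p|^{m+1}r^{1/p^n}.$$
This gives the convergence and the estimate. The relation $c_{n+1}^p=c_n$ is clear.

(c) Consider the ring of sequences $(t_n)$ in $S$ with $\limsup|t_n|\le1$, modulo the ideal of those with $\limsup|t_n|<1$. It is nonzero of characteristic $p$. The monoid $S^\flat$ embeds in it by (a). The image is closed under addition by (b), so it is a subring. The $p$-th power map on $S^\flat$ is a shift, which is bijective.
\end{proof}

For $p$-adically complete $S$ this is the usual tilt $\varprojlim_{s\mapsto s^p}S/p$. If $k$ is a perfect $\FF_p$-algebra and $S$ is $W(k)$ or $W_n(k)$, then $S^\flat=k$ and $a^{[1]}$ is the Teichm\"uller lift of $a$.

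\section{Conditionally convergent sums}\label{sec:sums}

\begin{dff}
For a finite set $B$, let $T(B)$ be the $S$-module of bounded functions $\phi\colon B^X\to S$ that are invariant under some open subgroup of $G$. For $\phi\in T(B)$ put
\begin{equation}\label{eq:sum}
\sum_f\phi(f)=\lim_N\sum_{f\in B^{N\bs X}}\phi(f)
\end{equation}
if the limit exists.
\end{dff}

For $S=\FF_2$ this is the space of conditionally convergent tensors of \cite[\S2.3]{TW}. The sum (\ref{eq:sum}) is $S$-linear in $\phi$, and it is unchanged when $\phi$ is translated by an element of $G$.

\begin{dff}
The action of $G$ on $X$ has {\it finite type} if, for every $U$, every finite set $B$ and every $m$, only finitely many $f\in B^X$ satisfy $[U:U_f]\le m$.
\end{dff}

If $G$ is topologically finitely generated, then the action has finite type. Indeed, $U$ has only finitely many open subgroups of index at most $m$, and each fixes only finitely many $f$.

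\begin{lem}\label{lem:sum}
Suppose that $p=0$ in $S$ or that the action has finite type.
\begin{enumerate}
\item[$(a)$] If $\phi\in T(B)$ is $U$-invariant, then (\ref{eq:sum}) exists, its norm is at most $\sup|\phi|$, and
$$\Big|\sum_f\phi(f)-\sum_{f\in B^{U\bs X}}\phi(f)\Big|\le|p|\sup|\phi|.$$
\item[$(b)$] If $\psi\in T(B\times C)$, then $g\mapsto\sum_f\psi(f,g)$ lies in $T(C)$, and
$$\sum_g\sum_f\psi(f,g)=\sum_{(f,g)}\psi(f,g)=\sum_f\sum_g\psi(f,g).$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) Consider the series
\begin{equation}\label{eq:orbits}
\sum_{[f]\in U\bs B^X}[U:U_f]\,\phi(f).
\end{equation}
A term with $[U:U_f]=p^j$ has norm at most $|p|^j\sup|\phi|$. Under either hypothesis, only finitely many terms exceed any given positive bound, so the series converges unconditionally. The finite sums in (\ref{eq:sum}) are partial sums of (\ref{eq:orbits}), and they exhaust it. Both estimates follow.

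(b) Let $\psi$ be $U$-invariant. Then $\psi(\cdot,g)$ is $U_g$-invariant, so the inner sum exists. As a function of $g$ it is bounded and $U$-invariant. A $U$-orbit of pairs is specified by a $U$-orbit $[g]$ and a $U_g$-orbit $[f]$, and
$$[U:U_{(f,g)}]=[U:U_g]\,[U_g:U_{(f,g)}].$$
So the first iterated sum is a regrouping of the series (\ref{eq:orbits}) for $\psi$. The same holds for the second by symmetry.
\end{proof}

When $p=0$ in $S$, part (a) says that the sum may be taken over the $U$-fixed functions alone. Otherwise the orbits of size $p$ contribute, and they must be controlled.

\begin{thm}\label{thm:conv}
Suppose that $p\ne0$ in $S$ and that $G$ is countably based. The sum (\ref{eq:sum}) exists for all finite $B$ and all $\phi\in T(B)$ if and only if the action has finite type.
\end{thm}

\begin{proof}
One direction is Lemma~\ref{lem:sum}. For the other, assume that all the sums exist, and put $M=\FF_p^X$.

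We first show that each $U$ has only finitely many orbits of size $p$ on $M$. Choose a cofinal sequence $N_1\supset N_2\supset\cdots$. If there were infinitely many such orbits, then for infinitely many $j$ one of them would be fixed pointwise by $N_{j+1}$ and not by $N_j$. Choose one for each such $j$, and let $\phi$ be the indicator function of their union. The partial sums of $\phi$ at $N_j$ and $N_{j+1}$ then differ by $p\neq 0$ for infinitely many $j$. This contradicts convergence.

Let $M_j(U)\subset M$ be the submodule killed by the $j$-th power of the augmentation ideal of $\FF_p[U]$. Suppose $f\in M_2(U)$ is supported on a single $U$-orbit $P$. Then $u\mapsto uf-f$ is a homomorphism $U\to\FF_p1_P$ with kernel $U_f$, so $[U:U_f]\le p$. Every element of $M_2(U)$ is a sum of such functions, one for each orbit. Hence $M_2(U)$ is finite for every $U$.

If $M_j(U)$ is finite, some open $U'\subset U$ fixes it pointwise, and then $M_{j+1}(U)\subset M_2(U')$. By induction every $M_j(U)$ is finite.

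If $f\in M$ has $[U:U_f]\le m$, then $f$ generates a representation of a finite $p$-group of dimension at most $m$. So $f$ lies in the finite set $M_m(U)$. For a general $B$, apply this to the indicator functions of the fibers of $f\in B^X$.
\end{proof}

\begin{xmp}
The translation action of $G=\prod_{i\ge1}\ZZ/2$ on itself does not have finite type, since there are infinitely many characters. For this action the sums converge over $\FF_2$, but some of them diverge over $\ZZ/4$.
\end{xmp}

{\it For the remainder of the paper, either $p=0$ in $S$ or the action has finite type.}

\section{Product rules come from the tilt}\label{sec:class}

Let $R$ be a ring, and write $R[B]$ for the free module on $B$. For a matrix $A\colon R[B]\to R[C]$ and functions $f\in B^X$ and $g\in C^X$, let $A_{g,f}\in R^X$ be the function $x\mapsto A_{g(x),f(x)}$. We want to know which functions $\Pi\colon R^X\to S$ can serve as $c\mapsto\prod_xc(x)$.

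\begin{dff}\label{dff:rule}
A {\it product rule} from $R$ to $S$ is a function $\Pi\colon R^X\to S$ with the following two properties.
\begin{enumerate}
\item[(i)] For each finite $F\subset R$, the restriction of $\Pi$ to $F^X$ lies in $T(F)$.
\item[(ii)] The maps $T(A)\colon T(B)\to T(C)$ given by
$$(T(A)\phi)(g)=\sum_f\Pi(A_{g,f})\phi(f)$$
preserve identities and composition.
\end{enumerate}
\end{dff}

By (i) and Lemma~\ref{lem:sum}(b), the maps in (ii) are well defined. Condition (i) is unavoidable, since the restriction of $\Pi$ to $F^X$ is the image of $1\in S$ under the column matrix listing the elements of $F$.

Idempotents split in the category of $S$-modules. Hence a product rule determines a functor $V\mapsto T(V)$ from finite projective $R$-modules to $S$-modules, with $T(R[B])=T(B)$. We call it a {\it profinite tensor power}.

Write $e_f\in T(B)$ for the indicator function of $f$, so that $(T(A)e_f)(g)=\Pi(A_{g,f})$. Given a finite family $(c_b)_{b\in B}$ in $R^X$ and $f\in B^X$, write $c_f$ for the function $x\mapsto c_{f(x)}(x)$. Under (i), the function $f\mapsto\Pi(c_f)$ lies in $T(B)$.

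\begin{lem}\label{lem:axioms}
A function $\Pi$ satisfying {\rm(i)} is a product rule if and only if the following hold.
\begin{enumerate}
\item[$(a)$] $\Pi(1)=1$ and $\Pi(cc')=\Pi(c)\Pi(c')$.
\item[$(b)$] $\Pi(c)=0$ if $c$ vanishes at some point.
\item[$(c)$] $\Pi(\sum_bc_b)=\sum_f\Pi(c_f)$ for every finite family $(c_b)_{b\in B}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:sum}(b), and by testing on the $e_f$, the identity $T(A'A)=T(A')T(A)$ is equivalent to
\begin{equation}\label{eq:comp}
\Pi((A'A)_{h,f})=\sum_g\Pi(A'_{h,g})\Pi(A_{g,f})\quad\text{for all }h,f.
\end{equation}
Likewise, identities are preserved if and only if $\Pi(1)=1$ and $\Pi(1_Y)=0$ for every clopen $Y\ne X$.

Assume (a), (b) and (c). Identities are then preserved, and (\ref{eq:comp}) follows by taking $c_b(x)=A'_{h(x),b}A_{b,f(x)}$.

Conversely, let $\Pi$ be a product rule. Given $c$ and $c'$, let $F$ be a finite set containing their values. Apply (\ref{eq:comp}) to the row $A$ and the column $A'$ listing the elements of $F$, with $f=c$ and $h=c'$. The sum has a single term, and we obtain (a). If $Y$ is the support of $c$, then $c=c1_Y$, so (b) follows.

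For (c), choose $N$ fixing every $c_b$. Let $A\colon R[N\bs X]\to R[B]$ have entries $A_{b,O}=c_b(O)$, and let $A'$ be a row of ones. Then (c) is (\ref{eq:comp}) with $f$ the quotient map $X\to N\bs X$.
\end{proof}

Let $\theta\colon R\to(S^\flat)^X$ be a ring homomorphism, with components $\theta_x\colon R\to S^\flat$. For $c\in R^X$, the function $t(x)=\theta_x(c(x))$ is locally constant. Choose $N$ fixing $t$, and put
\begin{equation}\label{eq:Pi}
\Pi_\theta(c)=\prod_{O\in N\bs X}t(O)^{[\mu(O)]}.
\end{equation}
This does not depend on $N$, because $a^{[q+q']}=a^{[q]}a^{[q']}$.

\begin{lem}\label{lem:exist}
The function $\Pi_\theta$ is a product rule.
\end{lem}

\begin{proof}
Let $F\subset R$ be finite. On $F^X$, the function $\Pi_\theta$ is invariant under any open subgroup fixing the functions $\theta(a)$ for $a\in F$. It is bounded there by $r^{\mu(X)}$, where $r$ is the largest of the finitely many numbers $\|\theta_x(a)\|$. So (i) holds. Conditions (a) and (b) of Lemma~\ref{lem:axioms} are clear from (\ref{eq:Pi}).

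For (c), put $t_b(x)=\theta_x(c_b(x))$ and choose $N_0$ fixing every $t_b$. Let $N\subset N_0$. An $N_0$-orbit $P$ of measure $p^{-n}$ splits into $p^m$ orbits of $N$, each of measure $p^{-n-m}$. Here $n$ depends on $P$, and $m$ depends on $P$ and $N$. The finite distributive law gives
$$\sum_{f\in B^{N\bs X}}\Pi_\theta(c_f)
=\prod_{O\in N\bs X}\sum_bt_b(O)^{[\mu(O)]}
=\prod_{P\in N_0\bs X}\Big(\sum_bt_b(P)_{n+m}\Big)^{p^m}.$$
As $N$ shrinks, every $m$ tends to infinity. By Lemma~\ref{lem:tilt}, the factor at $P$ tends to $\big(\sum_bt_b(P)\big)^{[\mu(P)]}$, with the sum taken in $S^\flat$. Each $\theta_x$ is additive, so the product of these limits is $\Pi_\theta(\sum_bc_b)$.
\end{proof}

To recover $\theta$ from a product rule, we evaluate the rule on functions that equal $1$ outside a small orbit.

\begin{thm}\label{thm:class}
The map $\theta\mapsto\Pi_\theta$ is a bijection from the set of ring homomorphisms $R\to(S^\flat)^X$ to the set of product rules from $R$ to $S$.
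\end{thm}

\begin{proof}
Let $\Pi$ be a product rule. For a clopen $Y\subset X$ and $a\in R$, put
$$\pi_Y(a)=\Pi(a1_Y+1_{X\setminus Y}).$$
If $\Pi=\Pi_\theta$, then $\pi_{Nx}(a)=\theta_x(a)^{[\mu(Nx)]}$ for all small $N$. These values determine $\theta_x(a)$, since $\mu(Nx)\to0$. This proves injectivity.

Now let $\Pi$ be arbitrary. By Lemma~\ref{lem:axioms}(a), $\pi_Y$ is multiplicative, $\pi_Y(1)=1$, and $\pi_{Y\sqcup Y'}(a)=\pi_Y(a)\pi_{Y'}(a)$. Fix $a$, and choose an open subgroup $U(a)$ under which $\Pi$ is invariant on $\{1,a\}^X$. If $N'\subset N\subset U(a)$, then $Nx$ is a disjoint union of $N$-translates of $N'x$, so
$$\pi_{Nx}(a)=\pi_{N'x}(a)^{\mu(Nx)/\mu(N'x)}.$$
Since $\mu(Nx)\to0$, there is a unique $\theta_x(a)\in S^\flat$ with
$$\theta_x(a)^{[\mu(Nx)]}=\pi_{Nx}(a)\quad\text{for all }N\subset U(a).$$
The function $x\mapsto\theta_x(a)$ is constant on $U(a)$-orbits, hence locally constant. Each $\theta_x$ is multiplicative and sends $1$ to $1$. Any $c\in R^X$ is the product of the functions $c(O)1_O+1_{X\setminus O}$ over the orbits $O$ of a small $N$. Therefore $\Pi$ is given by formula (\ref{eq:Pi}).

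It remains to prove that $\theta_x$ is additive. Fix $a,a'\in R$. Put $\alpha=\theta_x(a)$, $\alpha'=\theta_x(a')$ and $r=\max(\|\alpha\|,\|\alpha'\|)$. Take $N\subset U(a)\cap U(a')\cap U(a+a')$, and let $Y=Nx$ have measure $p^{-n}$. Apply Lemma~\ref{lem:axioms}(c) to
$$c_1=a1_Y+1_{X\setminus Y},\qquad c_2=a'1_Y.$$
The left side is $\theta_x(a+a')_n$. On the right, the term of $f\in\{1,2\}^X$ vanishes unless $f=1$ outside $Y$. In that case, with $Z=Y\cap f^{-1}(1)$, the term equals
$$\alpha^{[\mu(Z)]}\,\alpha'^{\,[\mu(Y\setminus Z)]}.$$
These terms form an $N$-invariant function bounded by $r^{1/p^n}$. The only $N$-stable subsets of $Y$ are $Y$ and $\emptyset$. So Lemma~\ref{lem:sum}(a) gives
$$|\theta_x(a+a')_n-\alpha_n-\alpha'_n|\le|p|\,r^{1/p^n}.$$
By Lemma~\ref{lem:tilt}(b), the same bound holds for $|\theta_x(a+a')_n-(\alpha+\alpha')_n|$. It holds for arbitrarily large $n$, and it tends to $|p|<1$. Lemma~\ref{lem:tilt}(a) now gives $\theta_x(a+a')=\alpha+\alpha'$.
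\end{proof}

\section{Tensor powers over $\ZZ_p$ and over perfectoid rings}\label{sec:rings}

We first check that these functors behave like tensor powers. Fix a product rule $\Pi$. Let $v\colon X\to R[B]$ be locally constant, with coordinates $v_b\in R^X$. Define the {\it pure tensor} $\ptens v\in T(B)$ by $(\ptens v)(f)=\Pi(v_f)$. If $v=f$ takes values in the basis, this is $e_f$.

\begin{lem}\label{lem:pure}
We have $T(A)\ptens v=\ptens Av$, and $\ptens cv=\Pi(c)\ptens v$ for $c\in R^X$. Moreover,
$$\ptens(v+w)=\sum_{Y\subset X\ \mathrm{clopen}}\ptens\big(1_Yw+1_{X\setminus Y}v\big),$$
where the sum is taken coefficientwise in the sense of (\ref{eq:sum}).
\end{lem}

\begin{proof}
Let $N$ fix $v$, let $h\colon X\to N\bs X$ be the quotient map, and let $P$ be the matrix with columns $v(O)$. Then $\ptens v=T(P)e_h$ and $\ptens Av=T(AP)e_h$, which gives the first identity. The other two are parts (a) and (c) of Lemma~\ref{lem:axioms}.
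\end{proof}

Next let $R=S=k$ be a nonzero perfect $\FF_p$-algebra, and let every $\theta_x$ be the identity. Then $\Pi$ is $G$-invariant, so every $T(A)$ is $G$-equivariant. For $q$ a power of $1/p$, write $V^{(q)}$ for the base change of $V$ along $a\mapsto a^q$. Restricting functions to $B^{N\bs X}$ gives a surjection
$$\rho_N\colon T(V)^N\longrightarrow V_N:=\bigotimes_{O\in N\bs X}V^{(\mu(O))}.$$

\begin{lem}\label{lem:stair}
The map $\rho_N$ is natural in $V$, and
$$T(V)=\varinjlim_U\ \varprojlim_{N\subset U}(V_N)^U.$$
\end{lem}

\begin{proof}
Suppose $N$ fixes $\phi$ and $g$. By Lemma~\ref{lem:sum}(a), only $N$-fixed $f$ contribute to $(T(A)\phi)(g)$. For these, $\Pi(A_{g,f})=\prod_OA_{g(O),f(O)}^{\mu(O)}$, which is the matrix of the map induced by $A$ on $V_N$. A $U$-invariant function on $B^X$ is the same as a compatible family of $U$-invariant functions on the sets $B^{N\bs X}$.
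\end{proof}

For $k=\FF_2$ this is the ``staircase'' description of the functor of Treumann and Wong \cite[\S1.6]{TW}. For perfect $k$ it is the construction suggested in \cite[\S1.8.2]{TW}.

\begin{thm}\label{thm:answers}
Suppose that the action has finite type.
\begin{enumerate}
\item[$(a)$] Let $R=S$ be $\ZZ/p^n$ or $\ZZ_p$. There is exactly one product rule. For $p=2$, it sends $c$ to $1$ if every $c(x)$ is odd and to $0$ otherwise. There is a natural isomorphism between $T(V)/pT(V)$ and the tensor power of $V/pV$ over $\FF_p$.
\item[$(b)$] For every $S$, there is a tensor power from finite projective $S^\flat$-modules to $S$-modules in which a constant function $a$ has product $(a^{[1]})^{\mu(X)}$. In particular there is one from $\CC_p^\flat$-vector spaces to $\CC_p$-vector spaces.
\item[$(c)$] Every product rule on $R$ factors through the reduced ring $R/\sqrt{pR}$. Hence there is none on $\QQ_p$ or $\CC_p$, for any $S$. Every product rule on $\mathcal O_{\CC_p}$ factors through the residue field.
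\end{enumerate}
\end{thm}

\begin{proof}
(a) Here $S^\flat=\FF_p$, and there is exactly one ring homomorphism $R\to\FF_p^X$. For $p=2$, formula (\ref{eq:Pi}) is the stated rule. Reduction modulo $p$ commutes with the products and the sums. Invariant functions can be lifted, or divided by $p$, one orbit at a time. This gives the last assertion.

(b) Take every $\theta_x$ to be the identity of $S^\flat$.

(c) The ring $(S^\flat)^X$ is nonzero, reduced and of characteristic $p$. So every homomorphism into it kills $\sqrt{pR}$. Now apply Theorem~\ref{thm:class}.
\end{proof}

Thus the two ideas in \cite[\S\S1.8.1--1.8.2]{TW} do combine over a perfectoid ring $S$, provided that the input is a module over the tilt of $S$.

\begin{remark}
The negative answer for $\QQ_p$ and $\CC_p$ does not depend on our choice of the modules $T(B)$. Suppose pure tensors lie in a Hausdorff topological group in which $p^mt\to0$ for every $t$. Suppose also that distributive expansions are summed as in (\ref{eq:sum}). Expanding $pv=v+\dots+v$ gives
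$$\ptens pv=\lim_Np^{\#(N\bs X)}\,\ptens v=0.$$
So every pure tensor vanishes when $p$ is invertible in $R$.
\end{remark}

\begin{remark}
The bimodule variant of \cite[\S1.5]{TW} extends too. Let $V$ be a bimodule over $R\times\dots\times R$ with a basis $B$ of arrows, each having a source and a target idempotent. Let $s$ be a homeomorphism of $X$ commuting with an open subgroup. Consider the tensors supported on those $f$ for which the target of $f(x)$ is always the source of $f(sx)$. A bimodule map only connects arrows with the same source and target. By Lemma~\ref{lem:axioms}(b), it preserves this submodule.
\end{remark}

\section{Homology of a profinite tensor power}\label{sec:hom}

{\it In this section $p=2$, $R=S=k$ is a perfect field of characteristic $2$, and every $\theta_x$ is the identity.} No finiteness condition on $G$ is needed.

Let $V$ be a finite-dimensional $k$-vector space with an endomorphism $\partial$ of square zero, and let $H(V)$ be its homology. We use the classical observation that $\sigma=1+\partial$ is an involution.

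\begin{dff}
The {\it differential} of $T(V)$ is $D=T(\sigma)-1$.
\end{dff}

Since $T(\sigma)^2=1$, we have $D^2=0$, and chain maps induce chain maps. By Lemma~\ref{lem:pure},
$$D\,\ptens v=\sum_{\emptyset\ne Y\subset X\ \mathrm{clopen}}\ptens\big(1_Y\partial v+1_{X\setminus Y}v\big).$$
This formula replaces the Leibniz rule, and each of its terms is magnetized.

Give $T(V)^U$ the topology of pointwise convergence, with $k$ discrete. For $U$-invariant $\phi$, the value $(T(A)\phi)(g)$ is a sum over the finitely many $f$ fixed by $U_g$. So $T(A)$ is continuous on $T(V)^U$, and the topology does not depend on the basis.

\begin{dff}
Let $\overline{\operatorname{im}}\,D$ be the union, over all $U$, of the closure of $T(V)^U\cap\operatorname{im}D$ in $T(V)^U$. The {\it reduced homology} of $T(V)$ is
$$\overline H(T(V))=\ker D\,/\,\overline{\operatorname{im}}\,D.$$
\end{dff}

By continuity, $\overline{\operatorname{im}}\,D$ lies in $\ker D$ and is preserved by chain maps.

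\begin{thm}\label{thm:kunneth}
There is a natural isomorphism $\overline H(T(V))\cong T(H(V))$. If $z$ is a locally constant family of cycles, it sends the class of $\ptens z$ to $\ptens[z]$. In particular, quasi-isomorphisms induce isomorphisms on $\overline H(T(-))$, and homotopic maps induce the same map.
\end{thm}

\begin{proof}
Write $V=V_0\oplus W\oplus\partial W$, where $\partial V_0=0$ and $\partial$ is injective on $W$. Let $B_0$ be a basis of $V_0$. Let $B$ consist of $B_0$ together with the vectors $w$ and $w+\partial w$, for $w$ in a basis of $W$. Then $\sigma$ permutes the basis $B$, and its fixed set is $B_0$. Consequently
$$(D\phi)(f)=\phi(\sigma f)+\phi(f),$$
and $\sigma f=f$ exactly when $f\in B_0^X$.

Let $r\colon V\to V_0=H(V)$ be the projection. The map $T(r)$ is restriction of functions to $B_0^X$. We claim that its kernel on $\ker D$ is $\overline{\operatorname{im}}\,D$.

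Boundaries vanish on $B_0^X$, and so do their pointwise limits. Conversely, let $\phi$ be a $U$-invariant cycle vanishing on $B_0^X$. Let $\phi_N$ agree with $\phi$ on $B^{N\bs X}$ and vanish elsewhere. Then $\phi_N$ is invariant under $U$ and $\sigma$, and $\phi_N\to\phi$. The support of $\phi_N$ is a finite union of pairs $\{f,\sigma f\}$ with $\sigma f\ne f$. Hence $\phi_N$ is a finite linear combination of the boundaries $De_f$. This proves the claim.

Let $Z=\ker\partial$, with inclusion $i\colon Z\to V$ and projection $\pi\colon Z\to H(V)$. Since $\sigma i=i$, the image of $T(i)$ consists of cycles. Also $T(r)T(i)=T(\pi)$, which is surjective because $\pi$ splits. So $T(r)$ induces an isomorphism $\overline H(T(V))\to T(H(V))$, and $T(Z)\to\overline H(T(V))$ is surjective. The isomorphism is therefore the unique map whose composite with $T(i)$ is $T(\pi)$. This description involves no choices, so the isomorphism is natural. The formula for pure tensors follows from Lemma~\ref{lem:pure}.
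\end{proof}

\begin{xmp}
The closure cannot be omitted. Let $G=X=\ZZ_2$, and let $V$ be acyclic with basis $B=\{0,1\}$ exchanged by $\sigma$. Let $f_n(x)$ be the coefficient of $2^n$ in the binary expansion of $x$. Then $\sigma f_n$ is the translate of $f_n$ by $2^n$. So the indicator function $\phi$ of $\bigcup_nGf_n$ is a cycle. If $\psi$ is invariant under $2^n\ZZ_2$, then $(D\psi)(f_n)=0$, whereas $\phi(f_n)=1$. Hence $\phi$ is not a boundary.
\end{xmp}

Finally, suppose that $V$ is $\ZZ$-graded and that $\partial$ has degree $-1$. Choose a homogeneous basis $B$, and put
$$\deg f=\int_X\deg f(x)\,d\mu(x)\in\ZZ[1/2].$$
The {\it component of degree $q$} of a tensor is its restriction to the $f$ of degree $q$, extended by zero. Every tensor is the pointwise sum of its components. If $A$ preserves degrees and $\Pi(A_{g,f})\ne0$, then $\deg g=\deg f$. So this grading is natural and does not depend on the homogeneous basis.

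For $q>0$ in $\ZZ[1/2]$, define $\partial_q$ by the formula for $T(\sigma)$, keeping only the pairs $(g,f)$ that differ on a set of measure $q$.

\begin{thm}\label{thm:graded}
The operator $\partial_q$ has degree $-q$, and $D=\sum_{q>0}\partial_q$ pointwise. Suppose that $G$ is transitive on $X$. Then the $\partial_q$ commute and have square zero. If $N$ has $2^n$ orbits, then $\rho_N$ carries $\partial_{1/2^n}$ to the Leibniz differential of $V_N$.
\end{thm}

\begin{proof}
The diagonal entries of $\sigma$ are $1$, and its other nonzero entries lower the degree by one. So if $\Pi(\sigma_{g,f})\ne0$, then $\deg f-\deg g$ is the measure of the set where $f$ and $g$ differ. This proves the first sentence.

Now let $G$ be transitive and let $N$ have $2^n$ orbits. Let $\partial^{(j)}$ be the operator on $V_N$ that applies the twisted differential in exactly $j$ of the factors, summed over all choices of these factors. As in Lemma~\ref{lem:stair}, only $N$-fixed functions contribute on $T(V)^N$. Therefore
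$$\rho_N\partial_q=\begin{cases}\partial^{(j)}\rho_N&\text{if }j=2^nq\text{ is an integer},\\0&\text{otherwise.}\end{cases}$$
The operator $\partial^{(1)}$ is the Leibniz differential. We have
$$\partial^{(j)}\partial^{(j')}=\binom{j+j'}{j}\partial^{(j+j')},$$
and $\binom{2j}{j}$ is even for $j\ge1$. So the $\partial^{(j)}$ with $j\geq 1$ commute and have square zero. Each $\partial_q$ is $G$-equivariant, and the maps $\rho_N$ with $N\subset U$ are jointly injective on $T(V)^U$. The same relations therefore hold for the $\partial_q$.
\end{proof}

\end{document}
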